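\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Sharp inverse-square conditions for the asymptotic symmetry\\ of parabolic equations in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded, possibly sign-changing solutions of $u_t-\Delta u=f(t,|x|,u)$ in $\R^N$ or outside a ball, with initial values satisfying a reflection inequality. F\"oldes, Salda\~na and Weth proved asymptotic foliated Schwarz symmetry when $f_u$ stays below a negative constant near spatial infinity. We replace this condition by $f_u\le\kappa|x|^{-2}$ and find the optimal constants. Their theorem on a common symmetry axis holds for $\kappa<-(N+1)$. Each limit profile is symmetric for $\kappa\le N-1$, which includes zero mass equations; in some cases this uses a bound on the angular oscillation of $f_u$. Linear examples show that neither range can be enlarged. We also determine both thresholds for solutions with a prescribed algebraic decay.
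\end{abstract}

\section{Introduction}

We are concerned with the large-time shape of bounded solutions of
\begin{equation}\label{model}
u_t-\Delta u=f(t,|x|,u)\ \text{ in }\Sigma\times(0,\infty),\qquad u=0\ \text{ on }\partial\Sigma\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $N\ge2$, and $\Sigma$ is either $\R^N$, in which case we put $R=0$, or $\{|x|>R\}$ with $R>0$. Solutions are classical, continuous on $\overline\Sigma\times[0,\infty)$, and may change sign. The \emph{limit profiles} of $u$ are the elements of
\[
\omega(u)=\{z:\ u(\cdot,t_n)\to z\text{ locally uniformly on $\overline\Sigma$ for some }t_n\to\infty\}.
\]
Let $\S$ be the unit sphere and write $x=r\theta$ with $r=|x|$. A function is \emph{foliated Schwarz symmetric} with respect to $p\in\S$ if, on each sphere $|x|=r$, it is a nondecreasing function of $\theta\cdot p$. The symmetry is \emph{strict} if this function is strictly increasing. For $e\in\S$ put
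\[
\Sigma(e)=\{x\in\Sigma:x\cdot e>0\},\qquad \sigma_ex=x-2(x\cdot e)e,\qquad z_e=z-z\circ\sigma_e\ \text{ on }\Sigma(e).
\]

F\"oldes, Salda\~na and Weth \cite{FSW} extended the results of \cite{SW} for bounded domains to solutions of \eqref{model} that decay at infinity, uniformly in time. They use one of the following hypotheses.
\begin{itemize}
\item[$(U_0)$] There is $e_0\in\S$ with $(u_0)_{e_0}\ge0$ and $(u_0)_{e_0}\not\equiv0$.
\item[$(U_0)'$] $(u_0)_e\ge0$ for all $e$ in a nonempty open subset of $\S$.
\end{itemize}
Under $(U_0)$ they have two main theorems. If $f_u$ is sufficiently negative near infinity, compared with its size on some annulus, all limit profiles are foliated Schwarz symmetric about a common axis \cite[Theorem 1.3]{FSW}. If only $f_u\le-\gamma<0$ for large $|x|$ and small $|u|$, and $f$ is uniformly $C^1$ in $u$, the same holds \cite[Theorem 1.5]{FSW} provided that
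\begin{itemize}
\item[$(ND)$] $z_{e_0}\not\equiv0$ for every $z\in\omega(u)$.
\end{itemize}
We know of no stronger published result for \eqref{model}. Both proofs rely on exponential decay outside a compact set, as does the related theory of positive solutions \cite{P1,P2}. For elliptic equations, moving planes are known to work under weaker conditions at infinity \cite{LN,Naito}.

In this paper we determine how much stability at infinity the parabolic problem needs. We begin with a model in which $f_u(t,r,0)\equiv0$, so that neither theorem of \cite{FSW} applies.

\begin{theo}\label{thm:model}
Let $f=A(t,r)|u|^{q_2-1}u-B(t,r)|u|^{q_1-1}u$, where $1<q_1<q_2$, the functions $A,B$ are bounded and continuous, and $\inf B>0$. Let $u$ be a bounded solution of \eqref{model} that tends to $0$ as $|x|\to\infty$, uniformly in $t$.
\begin{enumerate}
\item[(i)] Under $(U_0)'$, every limit profile is radial or strictly foliated Schwarz symmetric.
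\item[(ii)] Under $(U_0)$ and $(ND)$, every limit profile is strictly foliated Schwarz symmetric. If moreover $N\ge3$ and $u_0=O(|x|^{-1-\delta})$ for some $\delta>0$, all profiles have the same axis.
\end{enumerate}
\end{theo}

\subsection*{Main results}

Throughout, $u$ is a bounded solution of \eqref{model} and $f$ is continuous. For each $L$, we assume that $f(t,r,\cdot)$ is bounded and Lipschitz on $[-L,L]$, uniformly for $t\ge0$ and $r\le L$. For $|x|=|y|=r$ set
\[
Q(x,y,t)=\frac{f(t,r,u(x,t))-f(t,r,u(y,t))}{u(x,t)-u(y,t)} .
\]
Inequalities for $Q$ are required only where the denominator is nonzero. We use the following hypotheses.
\begin{itemize}
\item[$(D_a)$] \emph{(Decay)} $r^a\sup_{t\ge0}\osc_{|x|=r}u(\cdot,t)\to0$ as $r\to\infty$.
\item[$(S_\kappa)$] \emph{(Stability)} There is $\rho>R$ such that $Q\le\kappa r^{-2}$ for $r\ge\rho$ and $t\ge0$.
\end{itemize}
In the setting of \cite{FSW}, $(D_0)$ holds, and $(S_\kappa)$ holds for every $\kappa\in\R$. The two thresholds are
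\[
\kappa_0(a)=-(N+1)+a(N+2-a),\qquad \kappa_1(a)=N-1+a(N-2-a).
\]

\subsubsection*{A common axis}

Fix a continuous function $\phi\ge0$, $\phi\not\equiv0$, with compact support in $(R,\infty)$, and define the first moment
\[
\bl(z)=\int_\Sigma z(x)\,\phi(|x|)\,\frac{x}{|x|}\,dx .
\]

\begin{theo}\label{thm:axis}
Assume $(U_0)$ and $(D_a)$ with $0\le a\le N/2$, and let $\kappa<\kappa_0(a)$. Suppose that there are $\rho>R$, $C>0$ and a bounded measurable function $\gamma\ge0$ such that $Q\le-\gamma(t)+\kappa r^{-2}$ for $r\ge\rho$, and
\begin{equation}\label{pers}
e_0\cdot\bl(u(\cdot,t))\ \ge\ C^{-1}\exp\Big(-\int_s^t\gamma\Big)\ e_0\cdot\bl(u(\cdot,s))\qquad\text{for }t\ge s\ge1 .
\end{equation}
Then there is $p\in\S$ such that every $z\in\omega(u)$ is radial or strictly foliated Schwarz symmetric with respect to $p$.
\end{theo}

This contains both main theorems of \cite{FSW}, as the next statement shows.

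\begin{coro}\label{coro}
Assume $(U_0)$, $(D_a)$ with $0\le a\le N/2$, and $\kappa<\kappa_0(a)$. The conclusion of Theorem \ref{thm:axis} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $(S_\kappa)$ and $(ND)$ hold.
\item[(ii)] $Q\le-k(t)-\lambda_J+\kappa r^{-2}$ for large $r$. Here $J\subset(R,\infty)$ is a compact interval, $\lambda_J$ is the first Dirichlet eigenvalue of the half annulus $\{x\in\Sigma(e_0):|x|\in J\}$, and $k(t)$ is the largest Lipschitz constant of $f(t,r,\cdot)$ on $[-\|u\|_\infty,\|u\|_\infty]$ for $r\in J$.
\end{enumerate}
\end{coro}

For $a=0$, part (i) is \cite[Theorem 1.5]{FSW} with $-\gamma$ replaced by $\kappa r^{-2}$, $\kappa<-(N+1)$, and without differentiability of $f$. Part (ii) implies \cite[Theorem 1.3]{FSW}, where $\lambda_J$ is replaced by the strictly larger eigenvalue of a ball of diameter $|J|$.

\subsubsection*{Symmetry of each limit profile}

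Beyond $\kappa_0(a)$ the axis may drift, but the profiles remain symmetric up to $\kappa_1(a)$. In part of this range we use the following condition, with $\kappa$ and $\rho$ as in $(S_\kappa)$.
\begin{itemize}
\item[$(O)$] \emph{(Oscillation)} There are $C>0$ and a measurable function $V(r,t)\le\kappa r^{-2}$, bounded for bounded $r$, such that for each $L$ we have $V-Cr^{-2}\le Q\le V$ for $\rho\le r\le L$ and all large $t$.
\end{itemize}
This is automatic for linear equations. It also holds under the hypotheses of \cite[Theorem 1.5]{FSW} if $f_u$ is uniformly H\"older continuous in $u$, because then $\osc_{|x|=r}u(\cdot,t)\le C(e^{-\sqrt\gamma r}+e^{-\gamma t})$ by comparison.

\begin{theo}\label{thm:each}
Assume $(D_a)$ and $(S_\kappa)$ with $0\le a\le (N-2)/2$ and $\kappa\le\kappa_1(a)$. Then every $z\in\omega(u)$ is radial or strictly foliated Schwarz symmetric, with an axis that may depend on $z$, in each of the following cases:
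\begin{enumerate}
\item[(i)] $(U_0)'$ and $(O)$ hold;
\item[(ii)] $(U_0)$, $(ND)$ and $(O)$ hold;
\item[(iii)] $(U_0)$ and $(ND)$ hold, and $\kappa<N^2/4-1$.
\end{enumerate}
\end{theo}

Case (i) involves no alternative. In contrast, \cite[Theorem 1.8]{FSW} says nothing about the other profiles once one of them is radial. For $a=0$, case (iii) covers the whole range $\kappa\le N-1$ if $N\ge5$, and covers $f_u\le0$ if $N\ge3$. For $a=(N-2)/2$, the threshold is the Hardy constant $N^2/4$ of the half-space. We do not know whether $(O)$ can be dropped in case (i), or in case (ii) when $\kappa\ge N^2/4-1$.

\subsubsection*{On the sharpness of the assumptions}

\begin{theo}\label{thm:sharp}
Let $\Sigma=\R^N$. In each case below there are a bounded continuous function $V$ and a bounded solution of \eqref{model} with $f=V(r,t)u$, which satisfies $(U_0)$, decays at infinity uniformly in $t$, and has the stated properties.
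\begin{enumerate}
\item[(i)] Let $0\le a<N/2$. Then $V$ is independent of $t$, $V=\kappa_0(a)r^{-2}$ for $r\ge1$, $(D_a)$ and $(ND)$ hold, and the limit profiles have no common axis.
\item[(ii)] Let $0\le a\le(N-2)/2$ and $\kappa>\kappa_1(a)$. Then $(D_a)$, $(S_\kappa)$, $(U_0)'$ and $(ND)$ hold, and some limit profile is not foliated Schwarz symmetric about any axis.
\item[(iii)] $V\le-1$ for $r\ge2$, and some limit profile is not foliated Schwarz symmetric about any axis.
\end{enumerate}
\end{theo}

Thus both thresholds are exact, including the behavior at the endpoints. By (iii), the hypothesis $(ND)$ cannot be removed from \cite[Theorem 1.5]{FSW}.

We follow the rotating plane scheme of \cite{SW,FSW}, with two new ingredients in place of exponential decay. The first is that the first moment of $u-u\circ\sigma_e$ is linear in $e$. This shows that the range of directions with a reflection inequality shrinks at most by the time integral of the influence of the far field. The second is a Harnack inequality on spheres whose constant is independent of the radius. It reduces the problem to the $(r,t)$-plane, where we argue with nodal curves in the spirit of \cite{Matano}.

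\subsubsection*{Organization of the paper}
Section \ref{sec:aux} contains the linear estimates and a geometric lemma. The symmetry results are proved in Section \ref{sec:sym}, and Theorem \ref{thm:sharp} in Section \ref{sec:ex}.

\section{Auxiliary lemmas}\label{sec:aux}

We write $v^\pm=\max\{\pm v,0\}$, and $X\asymp Y$ if $C^{-1}Y\le X\le CY$. For the standard maximum principles, Harnack inequality and $L^q$ estimates we refer to \cite{Lieberman}.

\subsection{Linearization and limit solutions}

The function $w_e=u-u\circ\sigma_e$ solves
\begin{equation}\label{lin}
w_t=\Delta w+c(x,t)w\ \text{ in }\Sigma(e),\qquad w=0\ \text{ on }\partial\Sigma(e),
\end{equation}
with $c(x,t)=Q(x,\sigma_ex,t)$. Where $w_e=0$, we give $c$ a value compatible with the bounds in use. Then $c$ is bounded above, and bounded for bounded $|x|$, uniformly in $e$ and $t$. So the comparison principle holds for bounded solutions. In particular, the inequality $w_e\ge0$ is preserved, and $(U_0)$ gives $w_{e_0}>0$ for $t>0$.

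By the $L^q$ estimates, $u$ and $\nabla u$ are H\"older continuous on bounded parts of $\overline\Sigma$, uniformly for $t\ge1$. Hence for each $z\in\omega(u)$ there are $t_n\to\infty$ such that $u(\cdot,t_n+\cdot)$ converges locally uniformly on $\overline\Sigma\times\R$ to a function $U$ with $U(\cdot,0)=z$. We call $U$ a \emph{limit solution}. Its time slices belong to $\omega(u)$, and it inherits $(D_a)$ and the H\"older bounds. Locally uniform limits of time translates of $U$ are again limit solutions.

Passing to weak-$*$ limits of the coefficients, we see that $W_e=U-U\circ\sigma_e$ is a strong solution of an equation \eqref{lin} for $t\in\R$, with the same bounds on $c$. The strong maximum principle and forward uniqueness give
\begin{equation}\label{smp}
W_e\ge0\quad\Longrightarrow\quad W_e>0\ \text{ or }\ W_e\equiv0 .
\end{equation}
Under $(O)$, the limit coefficients satisfy
\begin{equation}\label{Olim}
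V-C_0r^{-2}\le c\le V\le C_0r^{-2}\qquad\text{for all }r>R,\ t\in\R,
\end{equation}
with $C_0$ and $V=V(r,t)$ independent of $e$. Here $V$ is a weak-$*$ limit of translates of the function in $(O)$, extended by a large constant for $r<\rho$.

Given a unit vector $e^\perp\perp e_0$, put $e_\eta=\cos\eta\,e_0+\sin\eta\,e^\perp$. Then
\begin{equation}\label{trig}
\sin\eta'\ e_\eta=\sin(\eta'-\eta)\,e_0+\sin\eta\ e_{\eta'} .
\end{equation}
We abbreviate the index $e_\eta$ to $\eta$. When comparing different angles, we regard $w_\eta$, $W_\eta$ and $z_\eta$ as functions on $\Sigma(e_0)$, by means of the rotation that takes $e_0$ to $e_\eta$.

\subsection{Estimates for linear equations}

Let $g_\eps$ be the principal Dirichlet eigenfunction of a spherical cap slightly larger than the hemisphere $\{\theta\cdot e_0>0\}$, with eigenvalue $N-1-\eps$. It is positive on the closed hemisphere.

\begin{lemma}\label{lem:barrier}
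Let $0\le a\le N/2$, $\kappa<\kappa_0(a)$, $\rho>R$ and $K>0$. There are $b>1$, a compact set $G\subset\Sigma(e_0)\cap\{r\le\rho\}$ and a function $\Psi(x,s)>0$ on $\overline{\Sigma(e_0)}\times[0,\infty)$, nonincreasing in $s$, such that
\[
\Psi(x,0)\asymp(1+r)^{-a},\qquad \Psi(x,s)\le C_L(1+s)^{-b}\ \text{ for }r\le L,
\]
and $\Psi_s\ge\Delta\Psi+c\Psi$ a.e.\ outside $G$ whenever $c\le K$ everywhere and $c\le\kappa r^{-2}$ for $r\ge\rho$.
\end{lemma}

\begin{proof}
Since $\kappa_0(a)=N-1-(2-a)(N-a)$, we can choose $\beta>2-a$ and $\eps>0$ such that, with $b=(a+\beta)/2>1$,
\[
\kappa+\beta(\beta+N-2)+(b+1)\eps\le N-1 .
\]
Let $\Phi$ be smooth and positive on $\overline{\Sigma(e_0)}$ and equal to $r^\beta g_\eps(\theta)$ for $r\ge\rho$. Put $\Psi_0=\Phi\,(r^2+\eps+\eps s)^{-b}$. For $r\ge\rho$, the slope $\sigma=r\partial_r\log\Psi_0$ decreases in $r$ and lies in $[-a,\beta]$. As $\beta+N-2\ge a$, we have $\sigma(\sigma+N-2)\le\beta(\beta+N-2)$. Hence
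\[
r^2(\partial_s-\Delta)\Psi_0/\Psi_0\ge-b\eps-\sigma(\sigma+N-2)-r\sigma_r+N-1-\eps\ge\kappa\qquad(r\ge\rho).
\]
Moreover, $|\partial_s\Psi_0|+|\nabla\Psi_0|+|\Delta\Psi_0|\le C\Psi_0$ everywhere.

Near the boundary we use the narrow domain device of \cite{BN,P3}, as in \cite[Lemma 2.1]{FSW}. For small $\delta$ let $h(y)=1+\delta-((\delta-y)^+)^2/\delta$. For $y\ge0$ we have $1\le h\le2$ and $0\le h'\le2$, and $h''=-2/\delta$ on $(0,\delta)$. Put
\[
\Psi=\Psi_0\,h(x\cdot e_0)\,h(r-R),\qquad G=\{x\cdot e_0\ge\delta,\ R+\delta\le r\le\rho\},
\]
omitting the last factor of $\Psi$ if $R=0$. Where $x\cdot e_0<\delta$ or $r<R+\delta$, we have $(\partial_s-\Delta)\Psi\ge(\delta^{-1}-C)\Psi\ge K\Psi$ for small $\delta$. Elsewhere $\Psi$ is a constant multiple of $\Psi_0$.
\end{proof}

Let $w$ be a bounded supersolution of \eqref{lin} outside $G$, nonnegative on $\partial\Sigma(e_0)$, where $c+\gamma(t)$ obeys the bounds of the lemma and $\gamma\ge0$. If $w\ge0$ on $G\times[t_0,T]$ and $w(\cdot,t_0)\ge-\eps\Psi(\cdot,0)$, comparison gives
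\begin{equation}\label{comp}
w(\cdot,t)\ge-\eps\exp\Big(-\int_{t_0}^t\gamma\Big)\Psi(\cdot,t-t_0)\qquad(t_0\le t\le T).
\end{equation}

The next estimate is a variant of Pol\'a\v cik's Harnack inequality for sign-changing solutions \cite[Lemma 3.4]{P3}. Let $\cO=\Sigma(e_0)\cap\{r<L_0\}$, where $L_0>\rho$ and $\operatorname{supp}\phi\subset(R,L_0)$.

\begin{lemma}\label{lem:lower}
Let $w$ solve \eqref{lin} with $e=e_0$ and $|c|\le K$ in $\cO$. Then, for $x\in G$,
\[
w(x,t)\ge C^{-1}\int_{\cO}w^+(y,t-1)\,\phi(|y|)\frac{y\cdot e_0}{|y|}\,dy-C\sup_{\cO\times[t-1,t]}w^- .
\]
\end{lemma}

\begin{proof}
Let $v$ solve the same equation in $\cO$ with zero boundary values and $v(\cdot,t-1)=w^+(\cdot,t-1)$. Then $w\ge v-e^K\sup w^-$, and $v(\cdot,t)$ is at least $e^{-K}$ times the corresponding solution of the heat equation. By Hopf's lemma, the Dirichlet heat kernel of $\cO$ at time $1$ is at least $C^{-1}\phi(|y|)\,y\cdot e_0/|y|$ for $x\in G$.
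\end{proof}

\subsection{Estimates on spheres}

In this subsection and the next, $U$ is a limit solution, and $(D_a)$ and $(S_\kappa)$ hold with $a\ge0$ and $\kappa\le\kappa_1(a)$. Define
\[
\bm(r,t)=\int_\S U(r\theta,t)\,\theta\,d\theta,\qquad P_e^\pm(r,t)=\int_{\theta\cdot e>0}W_e^\pm(r\theta,t)\,\theta\cdot e\,d\theta,\qquad m_e=e\cdot\bm=P_e^+-P_e^- .
\]

\begin{lemma}\label{lem:sphere}
Assume \eqref{Olim}. There are $C\ge1$ and a positive linear operator $\cE$ on bounded Borel functions of $(r,t)$, both independent of $e$, such that for $\theta\cdot e>0$,
\begin{equation}\label{sphere}
\big(C^{-1}\cE P_e^+-C\,\cE P_e^-\big)(r,t)\ \le\ \frac{W_e(r\theta,t)}{\theta\cdot e}\ \le\ \big(C\,\cE P_e^+-C^{-1}\cE P_e^-\big)(r,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be Brownian motion with generator $\Delta$, started at $r\theta$. We use the skew product decomposition \cite[\S7.15]{IM}:
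\[
X_s=\varrho_s\,\Theta_{A_s},\qquad \varrho_s=|X_s|,\qquad A_s=\int_0^s\varrho_{s'}^{-2}\,ds',
\]
where $\Theta$ is a Brownian motion on $\S$ independent of $\varrho$. Since $A_\infty=\infty$ almost surely, there is a finite stopping time $\tau$ with $A_\tau=1$. By \eqref{Olim}, $\int_0^sc(X_{s'},t-s')\,ds'\le C_0$ for $s\le\tau$. The local martingale in the Feynman--Kac formula is therefore bounded up to time $\tau$, and
\[
W_e(r\theta,t)=\mathbb E\Big[e^{\int_0^\tau c(X_s,t-s)ds}\,W_e(\varrho_\tau\Theta_1,t-\tau);\ \varrho>R\text{ on }[0,\tau],\ \Theta\cdot e>0\text{ on }[0,1]\Big].
\]
The exponential lies between $e^{-C_0}Z$ and $Z$, where $Z=\exp\int_0^\tau V(\varrho_s,t-s)\,ds\le e^{C_0}$ depends only on $\varrho$. The Dirichlet heat kernel of the hemisphere at time $1$ is comparable to $(\theta\cdot e)(\theta'\cdot e)$, by intrinsic ultracontractivity \cite[Chapter 4]{Davies}. Treating $W_e^+$ and $W_e^-$ separately and conditioning on $\varrho$, we obtain \eqref{sphere} with
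\[
\cE g(r,t)=\mathbb E\big[Z\,g(\varrho_\tau,t-\tau);\ \varrho>R\text{ on }[0,\tau]\big].\qedhere
\]
\end{proof}

\subsection{Estimates in the radial variable}

Put $\Delta_1=\partial_r^2+\frac{N-1}r\partial_r-\frac{N-1}{r^2}$. Let $K\ge|\kappa|\rho^{-2}$ be an upper bound for the coefficients $c$, and let $V^*=K$ for $r<\rho$ and $V^*=\kappa r^{-2}$ for $r\ge\rho$. Denote by $\cP$ the class of bounded continuous functions $P\ge0$, defined on some set $[R,\infty)\times(-\infty,T]$, such that
\[
P_t\le\Delta_1P+V^*P\ \text{ in distributions},\qquad P(R,\cdot)=0,\qquad \lim_{r\to\infty}r^a\sup_tP(r,t)=0 .
\]
The functions $W_e^\pm$ are weak subsolutions of \eqref{lin}. Testing with $\psi(r,t)\,\theta\cdot e$ shows that $P_e^\pm\in\cP$.

If $W_e>0$, the same computation gives $\partial_tm_e=\Delta_1m_e+qm_e$, where $q$ is a weighted average of $c$. Let $d(r)=r$ if $R=0$, and $d(r)=(r-R)r^{(1-N)/2}$ if $R>0$, so that $|\Delta_1d|\le Cd$. As a function of the radius $r-R$, the quotient $m_e/d$ is a radial solution of a heat equation with locally bounded potential in $\R^{N+2}$ or $\R^3$, respectively. It is bounded near the center, so the singularity there is removable. The interior Harnack inequality gives, for $s>0$,
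\begin{equation}\label{harnack}
\sup_{R<r\le\rho+1}\frac{m_e(r,t)}{d(r)}\le C_s\inf_{R<r\le\rho+1}\frac{m_e(r,t+s)}{d(r)} .
\end{equation}

\begin{lemma}\label{lem:ext}
If $P\in\cP$, $a'\ge a$ and $\kappa\le\kappa_1(a')$, then $P(r,t)\le\mu\,(r/\rho)^{-a'}$ for $r\ge\rho$, where $\mu=\sup_tP(\rho,t)$.
\end{lemma}

\begin{proof}
We have $(\Delta_1+\kappa r^{-2})r^{-a}=(\kappa-\kappa_1(a))r^{-a-2}\le0$, and likewise for $a'$. So $r^a\big(P-\mu(r/\rho)^{-a'}\big)-\eps$ is a bounded subsolution of an equation with nonpositive zero order coefficient. It is negative at $r=\rho$ and at $r=L$ for all large $L$. On the bounded interval $(\rho,L)$ the influence of the initial values decays exponentially. Letting the initial time tend to $-\infty$, we see that the function is nonpositive. Now let $\eps\to0$.
\end{proof}

A \emph{positive curve} of $P$ is a continuous function $\xi$ on a time interval with $P(\xi(t),t)>0$.

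\begin{lemma}\label{lem:curves}
There is $s>0$, depending only on $N,K,\rho$, such that the following holds for every $P\in\cP$ with $P\not\equiv0$.
\begin{enumerate}
\item[(i)] Every point at which $P>0$ lies on a positive curve defined for all earlier times.
\item[(ii)] There is a positive curve $\xi<\rho+1$ defined on an interval of length $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_1<t_2$ and $L\in(R,\infty]$. Let $B$ be the set of points of $\{P>0\}\cap\big((R,L)\times[t_1,t_2]\big)$ that cannot be joined to the line $t=t_1$ by a positive curve $\xi<L$. By adding short segments to curves, we see that $B$ is relatively closed in this set and does not meet $t=t_1$. For the same reason, $B$ contains a backward neighborhood of each of its points.

Let $\Phi$ be a smooth strict supersolution of $\Phi_t=\Delta_1\Phi+K\Phi$ with $\inf\Phi>0$, and with $\Phi\ge P$ on $r=L$ if $L<\infty$. Then $P\le\Phi$ on $B$. Indeed, otherwise $P/\Phi$ would attain its supremum over $B$ at a point of $B$, contradicting the maximum principle in a backward neighborhood of this point.

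Taking $L=\infty$ and $\Phi=\eps e^{(K+1)t}$ with $\eps\to0$ gives $B=\emptyset$. Concatenating curves proves (i).

For (ii), let $\mu=\sup\{P(r,t):r\le\rho\}$. By Lemma \ref{lem:ext}, $P\le\mu$ everywhere, so $\mu>0$. Take $L=\rho+1$, $t_1=t_2-s$, and
\[
\Phi=\mu e^{(K+1)(t-t_1)}\big[((r-\rho)^+)^3+C_1(t-t_1)+\eps\big],\qquad C_1=6+3(N-1)/\rho .
\]
If (ii) fails, every point $(r,t_2)$ with $r\le\rho$ and $P(r,t_2)>0$ belongs to $B$. Since $t_2$ is arbitrary, $\mu\le\mu e^{(K+1)s}C_1s$. This is false for small $s$.
\end{proof}

\subsection{A geometric lemma}

The following is a variant of the characterizations in \cite{Brock} and \cite[Proposition 3.3]{SW}. Let $\mathcal Z$ be either $\omega(u)$ or the set of time slices of a limit solution. Define the closed set
\[
\cM=\{e\in\S:z_e\ge0\text{ for all }z\in\mathcal Z\}.
\]
If $e_0\in\cM$, put $\eta_*=\eta_*(e^\perp)=\max\{\eta\in[0,\pi]:e_{\eta'}\in\cM\text{ for all }\eta'\in[0,\eta]\}$.

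\begin{lemma}\label{lem:geo}
Suppose that $e_0\in\cM$ and $e_0\cdot\bl(\bar z)>0$ for some $\bar z\in\mathcal Z$, so that $\eta_*<\pi$. If $\bar z_{\eta_*}\equiv0$ for every $e^\perp$, then each $z\in\mathcal Z$ is radial or strictly foliated Schwarz symmetric with respect to $p=\bl(\bar z)/|\bl(\bar z)|$.
\end{lemma}

\begin{proof}
We have $e_{\eta_*}\cdot p=0$, so $e_\eta\cdot p<0$ for $\eta_*<\eta\le\pi$. As $e^\perp$ is arbitrary, $\cM$ contains every $e$ with $e\cdot p\ge0$. Let $|x|=|y|$, $x\ne y$ and $x\cdot p\ge y\cdot p$. Then $e=(x-y)/|x-y|$ lies in $\cM$ and $y=\sigma_ex$, so $z(x)\ge z(y)$. This proves the symmetry.

If $z$ is not radial, its first moment on some sphere is a positive multiple of $p$. Hence $z_e\not\equiv0$ whenever $e\cdot p>0$, and $z_e>0$ by \eqref{smp}. So the symmetry is strict.
\end{proof}

\section{Symmetry results}\label{sec:sym}

\subsection{A common axis}

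Assume the hypotheses of Theorem \ref{thm:axis}. Take $b,G,\Psi$ from Lemma \ref{lem:barrier}, with $K$ an upper bound for $c+\gamma$. Fix $e^\perp$ and write $\ell_\eta(t)=e_\eta\cdot\bl(u(\cdot,t))$. This is the integral of $w_\eta(y,t)\phi(|y|)\,y\cdot e_0/|y|$ over $\Sigma(e_0)$.

\begin{prop}\label{prop:push}
There is $c_0>0$ with the following property. Let $0<\eta_1<\eta_2<\pi$, $\eta_2-\eta_1\le1$, $t_0\ge1$, $L\ge1$, and
\begin{equation}\label{small}
0<\eps\le c_0\,L^{b-1}\,\ell_0(t_0)\,\frac{\eta_2-\eta_1}{\eta_2}.
\end{equation}
Suppose that $w_\eta>0$ on $G\times[t_0,t_0+L]$ and $w_\eta(\cdot,t_0)\ge-\eps\Psi(\cdot,0)$ for all $\eta\in[\eta_1,\eta_2]$. Then $w_{\eta_1}(\cdot,t)\ge-\eps\Psi(\cdot,t-t_0)$ for all $t\ge t_0$.
\end{prop}

\begin{proof}
Define the nonincreasing function
\[
\vartheta(t)=\eta_1+(\eta_2-\eta_1)\min\big\{1,\ L^{b-1}(1+t-t_0)^{1-b}\big\}.
\]
By \eqref{comp}, it suffices to prove that $w_\eta(\cdot,t)>0$ on $G$ for $t\ge t_0$ and $\eta_1\le\eta\le\vartheta(t)$. If this fails, there is a first time $T>t_0+L$ such that $w_\eta(x,T)=0$ for some $x\in G$ and $\eta\in[\eta_1,\vartheta(T)]$. Put
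\[
\eta'=\vartheta(T-1),\qquad F=(1+T-t_0)^{-b}\exp\Big(-\int_{t_0}^T\gamma\Big).
\]
Then $w_\eta\ge0$ on $G\times[t_0,T]$ and $w_{\eta'}\ge0$ on $G\times[t_0,T-1]$. So \eqref{comp} gives
\begin{equation}\label{neg}
w_\eta^-\le C\eps F\ \text{ on }\cO\times[T-1,T],\qquad \ell_{\eta'}(T-1)\ge-C\eps F .
\end{equation}
By \eqref{trig}, $\nu e_\eta=\lambda e_0+(1-\lambda)e_{\eta'}$ for some $\nu\in(0,1]$, where
\[
\lambda=\frac{\sin(\eta'-\eta)}{\sin(\eta'-\eta)+\sin\eta}\ge\frac{\eta'-\eta}{2\eta_2}\ge\frac{(b-1)(\eta_2-\eta_1)}{2\eta_2}\,L^{b-1}(1+T-t_0)^{-b}.
\]
The moment is linear in the direction. Using \eqref{pers} and \eqref{neg}, we obtain
\[
\nu\ell_\eta(T-1)=\lambda\ell_0(T-1)+(1-\lambda)\ell_{\eta'}(T-1)\ge\Big(C^{-1}L^{b-1}\ell_0(t_0)\frac{\eta_2-\eta_1}{\eta_2}-C\eps\Big)F .
\]
By Lemma \ref{lem:lower} and \eqref{neg}, $w_\eta(x,T)$ has a lower bound of the same form, with another $C$. This bound is positive if $c_0$ is small, a contradiction.
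\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
Let $\cM$ correspond to $\mathcal Z=\omega(u)$. Then $e_0\in\cM$, and the conclusion of Proposition \ref{prop:push} implies $e_{\eta_1}\in\cM$.

\emph{Step 1: $\eta_*>0$.} For small $\eta$ we have $w_\eta>0$ on $G\times[1,2]$. By continuity and $(D_a)$, $\sup_xw_\eta^-(x,1)/\Psi(x,0)\to0$ as $\eta\to0$. We apply Proposition \ref{prop:push} with $t_0=L=1$ and $\eta_2=2\eta_1$. The right side of \eqref{small} is then independent of $\eta_1$, so $e_{\eta_1}\in\cM$ for all small $\eta_1>0$.

Suppose that $z\in\omega(u)$ has $e_0\cdot\bl(z)=0$. Step 1, applied to $\pm e^\perp$ for every $e^\perp$, gives $\bl(z)=0$. By \eqref{smp}, $z_\eta\equiv0$ for small $|\eta|$. The maps $\sigma_{e_\eta}\sigma_{e_0}$ generate all rotations of the plane spanned by $e_0$ and $e^\perp$, so $z$ is radial. We may therefore assume that some profile is not radial. Every such profile has $e_0\cdot\bl(z)>0$, and $\eta_*<\pi$.

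\emph{Step 2: $z_{\eta_*}\equiv0$ for all $z\in\omega(u)$.} Suppose that $z_{\eta_*}\not\equiv0$, and put $\mu=e_0\cdot\bl(z)>0$. Let $U$ be a limit solution through $z$, obtained along $t_n\to\infty$. By \eqref{smp}, $W_{\eta_*}>0$.

Let $\delta$ be small and $\eta\in[\eta_*+\delta,\eta_*+2\delta]$. Since $U$ is locally Lipschitz in $x$, uniformly in $t$, there is $C_1$ independent of $\delta$ such that $W_\eta+C_1\delta\Psi(\cdot,0)\ge0$ on $G\times\R$. This function is a supersolution outside $G$, because $\Psi_s\le0$. By $(D_a)$ it is at least $-C\Psi(\cdot,0)$. Applying \eqref{comp} with $\gamma=0$ and letting $t_0\to-\infty$, we find
\[
W_\eta\ge-C_1\delta\,\Psi(\cdot,0)\qquad\text{everywhere}.
\]
Choose $L$ with $2C_1\le c_0L^{b-1}\mu/(2\pi)$. For all sufficiently small $\delta$ we have $W_\eta>0$ on $G\times[0,L]$. Fix such a $\delta$. By $(D_a)$, the quotient $(w_\eta(\cdot,t_n)-z_\eta)/\Psi(\cdot,0)$ tends to zero uniformly in $x$ and $\eta$. So for large $n$, Proposition \ref{prop:push} applies with
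\[
t_0=t_n,\qquad \eps=2C_1\delta,\qquad[\eta_1,\eta_2]=[\eta_*+\delta,\eta_*+2\delta].
\]
Thus $e_{\eta_*+\delta}\in\cM$ for all small $\delta>0$, contrary to the definition of $\eta_*$. Lemma \ref{lem:geo} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
In case (i), compactness and \eqref{smp} show that $\ell_0(t)$ lies between two positive constants for $t\ge1$. So \eqref{pers} holds with $\gamma=0$. In case (ii), choose $\phi$ so that $\phi(r)\,\theta\cdot e_0$ is the principal eigenfunction of the half annulus. Since $w_{e_0}\ge0$, Green's formula gives $\ell_0'\ge-(k(t)+\lambda_J)\ell_0$. So \eqref{pers} holds with $\gamma=k+\lambda_J$.
\end{proof}

\subsection{Symmetry of each limit profile}

Assume $(D_a)$ and $(S_\kappa)$ as in Theorem \ref{thm:each}. Let $U$ be a limit solution, and let $\cM$ correspond to its time slices.

\begin{prop}\label{prop:liouville}
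Assume $(O)$, and let $e_0$ be an interior point of $\cM$. Then there is $p\in\S$ such that every $U(\cdot,t)$ is radial or strictly foliated Schwarz symmetric with respect to $p$.
\end{prop}

\begin{proof}
Write $m=m_{e_0}$. Constants do not depend on $r$ and $t$.

\emph{Step 1: $m$ controls the angular dependence.} If $e\in\cM$, then $P_e^-=0$ and $P_e^+=m_e$. By \eqref{sphere}, $W_e\asymp(\cE m_e)\,\theta\cdot e$. Integrating against $\theta\cdot e$ gives
\begin{equation}\label{pos}
\cE m_e\asymp m_e,\qquad W_e\asymp m_e\,\theta\cdot e\qquad(e\in\cM).
\end{equation}
Since $e\cdot\bm\ge0$ for $e$ near $e_0$, we have $|\bm|\le Cm$. Hence $|W_e|\le Cm$ for $e$ near $e_0$. Any point of a sphere $|x|=r$ can be moved to $re_0$ by a bounded number of small rotations $\sigma_e\sigma_{e_0}$ with $e$ near $e_0$. Therefore $\osc_{|x|=r}U\le Cm$, and $P_e^\pm\le Cm$ for all $e\in\S$. Now \eqref{sphere} and \eqref{pos} give $|W_e|\le Cm\,\theta\cdot e$ for all $e$, that is,
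\begin{equation}\label{lip}
|U(r\theta,t)-U(r\theta',t)|\le Cm(r,t)\,|\theta-\theta'| .
\end{equation}
If $m\equiv0$, then $U$ is radial. Otherwise $m>0$ by \eqref{smp}, and $0<\eta_*<\pi$ for each $e^\perp$. By Lemma \ref{lem:geo}, it remains to prove that $m_*:=m_{\eta_*}$ vanishes identically. Suppose not. Then $\zeta=m_*/m>0$ everywhere.

\emph{Step 2: the sign of $W_\eta$ on a sphere.} Let $\eta=\eta_*+\delta$ with $0<\delta<\min\{\eta_*,\pi-\eta_*\}$. From \eqref{lip}, $W_{\eta_*}\ge0$ and $|\bm|\le Cm$, we get
\[
P_\eta^-\le C\delta m,\qquad P_\eta^+\ge m_\eta\ge m_*-C\delta m .
\]
For the opposite bounds, let $\sigma_*=\sigma_{e_{\eta_*}}$. Then $\sigma_*e_\eta=-e_{\eta_*-\delta}$ and $e_{\eta_*-\delta}\in\cM$, so $(U\circ\sigma_*)_{e_\eta}\le0$. By \eqref{pos}, $|U-U\circ\sigma_*|\le Cm_*$. Also $\sin\eta_*\,m_\eta=\sin\eta\,m_*-\sin\delta\,m$ by \eqref{trig}. Thus
\[
P_\eta^+\le Cm_*,\qquad P_\eta^-\ge-m_\eta\ge C^{-1}\delta m-Cm_* .
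\]
Inserting these four bounds in \eqref{sphere} and using \eqref{pos}, we obtain
\[
(C^{-1}\zeta-C\delta)\,m\ \le\ \frac{W_\eta}{\theta\cdot e_\eta}\ \le\ (C\zeta-C^{-1}\delta)\,m .
\]
So there is $A>1$, independent of $\delta$, such that at each point $(r,t)$
\begin{equation}\label{sign}
\begin{aligned}
\zeta\ge A\delta\ &\Longrightarrow\ P_\eta^-=0\ \text{ and }\ P_\eta^+\ge C^{-1}\delta m,\\
\zeta\le\delta/A\ &\Longrightarrow\ P_\eta^+=0\ \text{ and }\ P_\eta^-\ge C^{-1}\delta m .
\end{aligned}
\end{equation}

\emph{Step 3: two curves that cannot cross.} Fix $\delta_1$ so small that $\zeta\ge A\delta_1$ somewhere, and put $\delta_3=\delta_1/A^2$. By the definition of $\eta_*$, there are arbitrarily small $\delta_2\in(0,\delta_3/A^2)$ with $e_{\eta_*+\delta_2}\notin\cM$. From now on, constants may depend on $\delta_1$ but not on $\delta_2$. The functions
\[
P_1=P^+_{\eta_*+\delta_1},\qquad P_2=P^-_{\eta_*+\delta_2}
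\]
are nontrivial. By \eqref{sign},
\begin{equation}\label{sep}
\zeta>\delta_1/A=A\delta_3\ \text{ on }\{P_1>0\},\qquad \zeta<A\delta_2<\delta_3/A\ \text{ on }\{P_2>0\}.
\end{equation}
In particular, these two open sets are disjoint. By Lemma \ref{lem:curves}(i), $P_1$ and $P_2$ have positive curves $\xi_1$ and $\xi_2$ on a common half-line $(-\infty,T]$. The curves do not meet, so $\xi_i<\xi_j$ for some labeling $\{i,j\}=\{1,2\}$.

The function $P_j$ vanishes near the graph of $\xi_i$. Its restriction to $\{r>\xi_i(t)\}$, extended by zero, is therefore a nontrivial element of $\cP$. By Lemma \ref{lem:curves}(ii), $P_j$ has a positive curve $\xi$ with
\[
\xi_i<\xi<\rho+1\qquad\text{on some interval }[t_1,t_1+s].
\]

\emph{Step 4: a contradiction with the Harnack inequality.} Let $P=P^+_{\eta_*+\delta_3}$ if $i=1$, and $P=P^-_{\eta_*+\delta_3}$ if $i=2$. We have $P\le Cm$. By \eqref{sign} and \eqref{sep}, $P$ vanishes near the graph of $\xi$, and $P\ge C^{-1}m$ on the graph of $\xi_i$.

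Put $t_k=t_1+(k-1)s/3$. Let $\overline\mu_k$ and $\underline\mu_k$ be the supremum and the infimum of $m(r,t_k)/d(r)$ over $R<r\le\rho+1$. We compare $P$ with $C\overline\mu_1e^{C(t-t_1)}d(r)$ in the region $R<r<\xi(t)$, and evaluate at $(\xi_i(t_4),t_4)$. This gives $\underline\mu_4\le C\overline\mu_1$. With \eqref{harnack} it follows that
\[
\overline\mu_3\le C\underline\mu_4\le C\overline\mu_1\le C\underline\mu_2 .
\]
One of the curves $\xi_i,\xi$ lies in $\{P_1>0\}$ and the other in $\{P_2>0\}$. So there are $r',r''<\rho+1$ with $\zeta(r',t_2)>\delta_1/A$ and $\zeta(r'',t_3)<A\delta_2$. Applying \eqref{harnack} to $m_*$, we find
\[
\frac{\delta_1}A\,\underline\mu_2\le\frac{m_*(r',t_2)}{d(r')}\le C\,\frac{m_*(r'',t_3)}{d(r'')}\le C\delta_2\,\overline\mu_3\le C\delta_2\,\underline\mu_2 .
\]
This is false for small $\delta_2$.
\end{proof}

The remaining arguments do not use $(O)$, except through Proposition \ref{prop:liouville}.

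\begin{lemma}\label{lem:open}
If $e\in\cM$ and $\inf_{t\le0}e\cdot\bl(U(\cdot,t))>0$, then $e$ is an interior point of $\cM$.
\end{lemma}

\begin{proof}
Let $\rho_1\in(R,\rho)$ be close to $R$. By compactness, \eqref{smp} and Hopf's lemma, $W_e\ge C^{-1}x\cdot e$ for $\rho_1\le r\le\rho$ and $t\le0$. Since $\nabla U$ is uniformly H\"older continuous there, $W_{e'}\ge0$ in the same range for $e'$ near $e$. Thus $P_{e'}^-=0$ for $\rho_1\le r\le\rho$ and $t\le0$.

By Lemma \ref{lem:ext}, $P_{e'}^-=0$ also for $r>\rho$. On the short interval $(R,\rho_1)$, subsolutions with zero boundary values decay exponentially in time. As $P_{e'}^-$ is bounded for $t\le0$, it vanishes there too. Hence $W_{e'}\ge0$ for $t\le0$, and so for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:each}]
Every limit profile lies on a limit solution $U$. In case (i), $\cM$ has an interior point, and Proposition \ref{prop:liouville} applies. Under $(U_0)$ and $(ND)$, compactness and \eqref{smp} give $\inf_{z\in\omega(u)}e_0\cdot\bl(z)>0$. By Lemma \ref{lem:open}, $e_0$ is then an interior point of $\cM$. This settles case (ii).

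In case (iii), $\kappa<N^2/4-1=\kappa_0(N/2)=\kappa_1(N/2)$. Choose $a'>N/2$ with $\kappa\le\kappa_1(a')$. Lemma \ref{lem:ext} gives $P_e^\pm\le Cr^{-a'}$, uniformly in $e$ and $t$. By H\"older's inequality,
\[
\int_{\theta\cdot e>0}(W_e^\pm)^{1/3}\,d\theta\le C(P_e^\pm)^{1/3}.
\]
Extended by zero, $W_e^\pm$ is a subsolution with potential $\kappa r^{-2}$ for $r>\rho$. The local maximum principle with exponent $1/3$, in cylinders of size $r\times r^2$, yields $|W_e|\le Cr^{-a'}$. So $U$ satisfies $(D_{N/2})$. Consequently Proposition \ref{prop:push} holds for $U$, by the same proof, with $a=N/2$, $\gamma=0$ and any $t_0\in\R$.

Fix $e^\perp$; then $0<\eta_*<\pi$. By Lemma \ref{lem:geo} it suffices to show that $W_{\eta_*}\equiv0$. Otherwise $W_{\eta_*}>0$. Since $e_{\eta_*}$ is not an interior point of $\cM$, Lemma \ref{lem:open} gives $t_n\to-\infty$ with $e_{\eta_*}\cdot\bl(U(\cdot,t_n))\to0$. Along a subsequence, $U(\cdot,t_n+\cdot)$ converges to a limit solution $\widetilde U$ with $\widetilde W_{\eta_*}\equiv0$.

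Reflecting as in Step 2 of Proposition \ref{prop:liouville}, we get $\widetilde W_\eta\le0$ for $\eta\in I=(\eta_*,\min\{2\eta_*,\pi\})$. The corresponding moments are negative by \eqref{trig}, so $\widetilde W_\eta<0$. The direction $-e_\eta$ makes the angle $\pi-\eta$ with $e_0$, on the side of $-e^\perp$. For $\eta$ in any short compact subinterval of $I$, these directions satisfy the hypotheses of Proposition \ref{prop:push} for $U$, with $L=1$, $t_0=t_n$ and $n$ large. Letting $n\to\infty$ in its conclusion gives $W_\eta\le0$ for $\eta\in I$. Hence $W_{\eta_*}\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
For small $|u|$ we have $f_u\le0$ and $uf\le-C^{-1}|u|^{q_1+1}$. So $(D_0)$ and $(S_0)$ hold, and for large $\rho$ comparison gives
\[
|u|\le C(r-\rho)^{-2/(q_1-1)}+Ct^{-1/(q_1-1)}\qquad(r>\rho).
\]
Thus $-Cr^{-2}\le Q\le0$ for $r\ge2\rho$ and $t\ge r^2$. This is $(O)$ with $V=0$, and Theorem \ref{thm:each} applies.

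For the last assertion choose $1<a<a'<\min\{1+\delta,N/2\}$. For small $\eps$, the function $r^{-a'}g_\eps(\theta)$ is superharmonic. Comparison with its rotations gives $|w_e|\le Cr^{-a'}$ for all $e$, so $(D_a)$ holds. Since $\kappa_0(a)=(a-1)(N+1-a)>0$, Corollary \ref{coro}(i) applies.
\end{proof}

\section{Examples}\label{sec:ex}

We prove the three parts of Theorem \ref{thm:sharp}, with $e_0=(1,0,\dots,0)$. As in \cite{PY}, slowly decaying tails of the initial value affect the solution at arbitrarily late times. Note that $v(r,t)\,x_i/r$ solves $u_t=\Delta u+Vu$ if and only if $v_t=\Delta_1v+Vv$.

\subsection{Example 1: A drifting axis for $\kappa=\kappa_0(a)$}

Let $h>0$ be smooth, with $h=r$ near $0$ and $h=r^{a-N}$ for $r\ge1$. Put $V=-\Delta_1h/h$, so that $V=\kappa_0(a)r^{-2}$ for $r\ge1$. We take
\[
u=\big(h(r)x_1+v(r,t)x_2\big)/r,\qquad v_t=\Delta_1v+Vv .
\]
Then $(U_0)$ and $(ND)$ hold. With $\nu=N+4-2a>4$ and $s\ge1$, the function
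\[
g_s=s^{\nu/2-1}r^{2-a}(t+s)^{-\nu/2}e^{-r^2/(4(t+s))}
\]
solves the equation for $v$ when $r\ge1$, and $r^ag_s\le C\min\{r^2/s,\ s/r^2\}$. Let $\chi$ be a cutoff with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Then $\chi g_s$ solves the equation up to an error bounded by $Cs^{\nu/2-1}(t+s)^{-\nu/2}h$. By comparison, the solution with initial value $\chi g_s(\cdot,0)$ has the form
\[
v_s=\chi g_s+hy_s,\qquad |y_s|\le C\min\{1,t/s\}.
\]
Since $a<N/2$, $h$ is a positive ground state of $\Delta_1+V$ in $L^2(r^{N-1}dr)$. By the spectral theorem and local regularity, $y_s(\cdot,t)\to\lambda_s$ locally uniformly as $t\to\infty$, where
\[
\lambda_s\int_0^\infty h^2r^{N-1}dr=\int_0^\infty\chi\,s^{-1}r\,e^{-r^2/(4s)}dr\longrightarrow2\qquad(s\to\infty).
\]
As $(1+r)^ah\to0$ at infinity, we can choose $s_1<T_1<s_2<T_2<\cdots$ with $s_{n+1}\ge2^{n+1}T_n$ and
\[
(1+r)^ah\,|y_{s_n}-\lambda_{s_n}|\le2^{-n}\qquad\text{for }t\ge T_n .
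\]
Let $v=\sum_n\eps_nv_{s_n}$, where $\eps_n=(\sin\sqrt n-\sin\sqrt{n-1})/\lambda_{s_n}\to0$. For $T_{n-1}\le t\le T_n$,
\[
v=h\sin\sqrt{n-1}+O(|\eps_n|+2^{-n})\,h+\sum_{i<n}\eps_ih\,(y_{s_i}-\lambda_{s_i})+\sum_i\eps_i\chi g_{s_i}.
\]
After multiplication by $(1+r)^a$, the last two sums are bounded by
\[
C\sum_i\min\{2^{-i},(1+r)^ah\}\qquad\text{and}\qquad C\sum_i|\eps_i|\min\{r^2/s_i,\ s_i/r^2\}.
\]
Both bounds are bounded in $r$ and tend to zero as $r\to\infty$. So $u$ is bounded, decays uniformly, and satisfies $(D_a)$. For fixed $r$, both sums tend to zero as $t\to\infty$, by dominated convergence. Hence
\[
\omega(u)=\{h(r)(x_1+\lambda x_2)/r:\ |\lambda|\le1\},
\]
and these profiles have different axes.

\subsection{Example 2: A nonsymmetric profile for $\kappa>\kappa_1(a)$}

We prescribe a positive function $m(r,t)$ and define $V=(m_t-\Delta_1m)/m$. Then $u=m\,(x_1+\varphi x_2)/r$ is a solution if
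\[
\cL\varphi:=\varphi_t-\varphi_{rr}-\Big(\frac{N-1}r+\frac{2m_r}m\Big)\varphi_r=0 .
\]
The function $m$ will be the sum of a fixed inner part $h$ and an outer part $k$ that repeatedly arrives from far away.

\emph{The potential.} Let $h>0$ be smooth, with $h=r$ near $0$ and $h=r^{-N-3}$ for $r\ge1$. Take $a'>a$ close to $a$ and $\eps>0$ small, and put $j=a'+5<N+8$. Choose a smooth function $g>0$ with
\[
g(y)=\mathrm{const}\cdot y^5\Big(1+\frac{j\eps\,y^2}{2N+20}\Big)\ \text{ for }y\le y_0,\qquad g(y)=y^{-a'}\ \text{ for }y\ge1,
\]
whose slope $\sigma=yg'/g$ satisfies $-a'\le\sigma\le6$ and $y\sigma'\ge-\eps$. This is possible if $y_0$ is small enough. Put
\[
k=L^{-a'}g(r/L),\qquad m=h+k,
\]
where $L=L(t)$ is smooth and large, with $-\eps/L\le L'\le L$. Let $V_h=-\Delta_1h/h$ and $V_k=(k_t-\Delta_1k)/k$, so that $V=(hV_h+kV_k)/m$. For $r\ge1$ we have $V_h=-(4N+16)r^{-2}$. Moreover,
\[
r^2V_k=N-1-\sigma(\sigma+N-2)-y\sigma'-(\sigma+a')\,r^2L'/L,\qquad y=r/L,
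\]
and the last term vanishes for $r\ge L$. Hence
\[
r^2V_k\le N-1+\max_{0\le s\le a'}s(N-2-s)+(7+a')\eps\le\kappa
\]
for suitable $a'$ and $\eps$. So $(S_\kappa)$ holds. Also, $V$ is smooth and bounded, $h\le m\le C(1+r)^{-a'}$, and $|m_r|\le Cm/r$.

Fix a large $L_0$. Choose times $0=t_0<s_1<t_1<s_2<\cdots$ and $L\ge L_0/2$ so that
\[
L(t_n)=L_0,\qquad L(s_n)=L_n,\qquad s_n\le t_{n-1}+2+\log L_n,\qquad L'=-\eps/L\ \text{ on }[s_n,t_n].
\]
The increasing sequence $L_n$ is specified below.

\emph{An approximate solution.} The function $\psi=k/m$ satisfies $\cL\psi=(V_k-V_h)hk/m^2$. On $[s_n,t_n]$, the coefficient of $y^2$ in $g$ cancels the leading term of $k_t$. A direct computation then gives
\[
|V_k-V_h|\le CL^{-2}\min\{1,r/L\}^2\quad(r\ge1),\qquad |V_k-V_h|\le Cr^{-2}\quad(r\le1).
\]
Also, $k/h\le CL^{-j}r^4$ for $r\le1$, and $k/h\asymp L^{-j}r^{N+8}$ for $1\le r\le L$, and $k/h=r^{N+8-j}$ for $r\ge L$. Splitting at $r=L^\mu$ with $j/(N+8)<\mu<1$, we get $\sup_r|\cL\psi|\le CL^{-2-\delta}$ for some $\delta>0$. Since $dt=-L\,dL/\eps$, we can fix $L_0$ so large that, for all $n$,
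\[
\int_{s_n}^{t_n}\sup_r|\cL\psi|\,dt\le\tfrac1{16},\qquad\psi(1,t_n)\le\tfrac1{16},\qquad\psi(L_0,t_n)\ge\tfrac{15}{16}.
\]

\emph{The initial value.} The functions $\chi_n=\psi(\cdot,s_n)$ take values in $[0,1]$ and decrease to $0$, locally uniformly. Let $\varphi_n$ be the bounded solution of $\cL\varphi=0$ with initial value $\chi_n$. For all times,
\[
|\cL\chi_n|\le C\chi_n/r^2\le CL_n^{-2j/(N+8)} .
\]
Because $s_n$ grows only like $\log L_n$, we can choose $L_n$ inductively so that $|\varphi_n-\chi_n|\le\frac1{16}$ for $t\le s_n$, and $\chi_n\le\frac1{16}$ for $r\le L_0$. Then $|\varphi_n-\psi|\le\frac18$ on $[s_n,t_n]$. Writing $J_n\varphi=\varphi(L_0,t_n)-\varphi(1,t_n)$, we obtain
\[
J_n\varphi_n\ge\tfrac58,\qquad 0\le\varphi_{n+1}(r,t_n)\le\tfrac18\quad(r\le L_0).
\]
Choose $\eps_n\in\{0,\pm1\}$ inductively. Take $\eps_n=0$ if $|J_n\sum_{i<n}\eps_i\varphi_i|\ge\frac5{16}$. Otherwise take $\eps_n=\pm1$, in such a way that the nonzero signs alternate. In both cases $|J_n\sum_{i\le n}\eps_i\varphi_i|\ge\frac5{16}$.

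Let $\varphi$ be the solution with initial value $\sum_i\eps_i\chi_i$. This series alternates, so by comparison $|\varphi|\le1$ and $|\varphi-\sum_{i\le n}\eps_i\varphi_i|\le\varphi_{n+1}$. Hence $|J_n\varphi|\ge\frac1{16}$ for all $n$.

The bound $|\varphi|\le1$ gives $(U_0)$, $(U_0)'$ and $(D_a)$, and $m\ge h$ gives $(ND)$. A limit of $u(\cdot,t_n)$ attains its maxima on the spheres $r=1$ and $r=L_0$ at unique points, which lie in different directions. It is therefore not foliated Schwarz symmetric.

\subsection{Example 3: A nonsymmetric profile when $(ND)$ fails}

Let $u=u^1+u^2$, where $u^1$ and $u^2$ are the solutions with
\[
u^1(\cdot,0)=\psi(r)x_1,\qquad u^2(\cdot,0)=(x_1^2-x_2^2)(1+r^2)^{-3/2}.
\]
Here $\psi\ge0$ is smooth, nontrivial and compactly supported. Then $(U_0)$ holds. For any radial $V$ we have $u^2=v(r,t)(x_1^2-x_2^2)$ with $v>0$. Fix a closed ball $B$ in $\{x_1>|x_2|,\ r<1\}$, with first Dirichlet eigenvalue $\lambda_B$. Let $V_0\ge-1$ be smooth and radial, equal to $1+\lambda_B$ for $r\le1$ and to $-1$ for $r\ge2$. Let $\Lambda\ge2$ be a constant to be fixed.

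Start with $t_0=0$ and $V(\cdot,0)=V_0$. Suppose that $V$ is defined up to time $t_n$, with $V(\cdot,t_n)=V_0$ and $\|u^2(\cdot,t_n)\|_\infty\le1$. Take $T$ large, put $L=\Lambda T$, and continue in two phases.
\begin{itemize}
\item On $[t_n+1,t_n+1+T]$, $V$ is a smooth radial function with values in $[-\Lambda^2/4,-1]$. It equals $-\Lambda^2/4$ for $r\le L$ and $-1$ for $r\ge L+1$.
\item From time $t_n+T+2$ on, $V=V_0$, until the first time $t_{n+1}$ at which $\|u^2\|_\infty=1$.
\end{itemize}
On the two remaining unit intervals we interpolate linearly. Below, $C$ and $C'$ are independent of $n,\Lambda,T$, while $C_n$ is independent of $T$.

At time $t_n+1$, heat kernel bounds give $|u^1|\le C_ne^{-\Lambda r/2}$ and $v\ge C_n^{-1}(1+r)^{-3}$. After a time $s\le T$ in the first phase, $|u^1|\le C_ne^{\Lambda^2s/4-\Lambda r/2}$. This is at most $C_ne^{-\Lambda L/4}$ for $r\ge L$. The maximum principle in $\{r<L\}$ then gives
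\[
\|u^1\|_\infty\le C_ne^{-\Lambda L/4}\qquad\text{at the start of the second phase}.
\]
At that time $\|u^2\|_\infty\le Ce^{-T}<1$. On the other hand, comparison in the unit ball centered at $(L+3)e_0$ gives $u^2\ge C_n^{-1}e^{-CL}$ at its center. A Harnack chain along the $x_1$-axis shows that $u^2\ge C_n^{-1}e^{-CL}$ on $B$ after a further time $L$. From then on, $u^2$ dominates a multiple of the principal eigenfunction of $B$ that grows like $e^t$.

So for large $T$ the second phase lasts at most $CL$, and throughout it $\|u^1\|_\infty\le C_ne^{C'L-\Lambda L/4}$. Fix $\Lambda>4C'$, and at each stage take $T$ so large that this bound is at most $1/(n+1)$.

The resulting solution is bounded. Since $V\le-1$ for $r\ge2$, comparison gives $|u|\le C/r$. Any limit of $u(\cdot,t_n)$ is of the form $v(r)(x_1^2-x_2^2)$ and has supremum norm $1$. It is even and not radial, so it is not foliated Schwarz symmetric. This completes the proof of Theorem \ref{thm:sharp}.

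\end{document}
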